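# Exceptional algebraic webs on arbitrary exceptional varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirio constructed webs of maximal rank that are not algebraizable in the classical sense. He used smooth hypersurfaces in a list of smooth exceptional varieties of the classes $\mathcal X_{r+1,n}(2n-3)$. We show that, on an arbitrary exceptional variety, such webs correspond exactly to the reduced members of one linear system. Reduced members always exist when $n=3$ or $r=2$, and in both cases we describe all exceptional webs explicitly. For all but finitely many of the other pairs $(r,n)$, we construct an exceptional variety that carries no exceptional web.

This article continues Pirio's paper [P] and relies on [PT1], [PT2] and [PR2]. We work over $\mathbb C$, and $r\ge2$ throughout.

## 1. Introduction and presentation of the results

### 1.1. Webs, abelian relations and rank

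A **$d$-web of type $(r,n)$** is a family of $d$ foliations of $(\mathbb C^{rn},0)$, defined by submersions $u_j$ to $(\mathbb C^r,0)$, any $n$ of which form a coordinate system. An **abelian relation** is a tuple of holomorphic $r$-forms $\omega_j$ with $\sum u_j^*\omega_j=0$. The **rank** is the dimension of the space of abelian relations. By Chern and Griffiths [CG], it is at most
$$\rho_{r,n}(d)=\sum_{j\ge0}\binom{r-1+j}{j}\max\big(d-(r+j)(n-1)-1,\,0\big).$$

### 1.2. The algebraization problem

A web is **classically algebraizable** if it is equivalent to the web obtained by intersecting an $r$-dimensional subvariety of $\mathbb P^{r+n-1}$ with the $(n-1)$-planes. We call a web **exceptional** if $d\ge(r+1)(n-1)+2$, its rank is $\rho_{r,n}(d)$, and it is not classically algebraizable. Pirio and Trépreau [PT2] proved that this forces $n\ge3$ and
$$d=d_{exc}=(r+2)(n-1)+1,\qquad\text{so that}\quad \rho_{r,n}(d)=(r+2)(n-1).$$

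### 1.3. Some definitions and notation

The class $\mathcal X_{r+1,n}(2n-3)$ consists of the irreducible nondegenerate varieties $X\subset\mathbb P^{(r+2)(n-1)-1}$ of dimension $r+1$ that contain a rational normal curve of degree $2n-3$ through $n$ general points. Such an $X$ is **standard** if a birational map onto a variety of minimal degree in $\mathbb P^{r+n-1}$ takes these curves to linear sections. Otherwise it is **exceptional**. We use three known results.

**(A)** ([PT1, §2]; see also [PR1, §2].) The curve through $n$ general points is unique. It belongs to a smooth irreducible family $\Sigma$ of dimension $rn$, the family of **admissible** curves. Each of these lies in the smooth locus of $X$ and has normal bundle $\mathcal O(n-1)^r$.

We write $U$ for the open set swept out by the admissible curves, $H$ for the hyperplane class, and
$$E_X=H-K_U\in\operatorname{Pic}(U).$$
Intersecting the admissible curves with a reduced hypersurface $Z\subset U$ defines a web $\mathcal T_Z$ of type $(r,n)$ on an open subset of $\Sigma$.

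**(B)** ([PT2]; see [P, §1.4].) For a $d_{exc}$-web of maximal rank, the $j$-th components of a basis of abelian relations define a map to projective space. The $d_{exc}$ images of a point lie on a unique rational normal curve of degree $2n-3$. These curves sweep out the **Blaschke variety** $X\in\mathcal X_{r+1,n}(2n-3)$, and the web is equivalent to a germ of some $\mathcal T_Z$ on $X$. The web is exceptional if and only if $X$ is.

**(C)** ([PR2, Theorem 3.7]; see [P, §2.1].) For $n=3$, the standard varieties are scrolls. The exceptional ones are the varieties $X_J$, where $J$ is a Jordan algebra of rank 3 and dimension $r+1$, with adjoint $x^\#$ and norm $N$. The variety $X_J$ is the closure of either chart
$$\nu(x)=[1:x:x^\#:N(x)],\qquad \hat\nu(y)=[N(y):y^\#:y:1],$$
and the charts are glued by $y=x^{-1}$. Both lie in one orbit of the group of projective automorphisms of $X_J$.

### 1.4. Results

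The main theorem of [P] concerns an explicit list of smooth exceptional varieties. For these, it states that $\mathcal T_Z$ is exceptional whenever $Z\in|E_X|$ is smooth. We first remove the hypotheses on $X$ and $Z$ and prove the converse.

**Theorem 1.1.** *Let $X\in\mathcal X_{r+1,n}(2n-3)$ be any exceptional variety and $Z\subset U$ any reduced hypersurface.*

1. *The Poincaré residue identifies $H^0(U,K_U+Z)$ with the space of abelian relations of $\mathcal T_Z$.*
2. *The web $\mathcal T_Z$ is exceptional if and only if $Z\in|E_X|$.*
3. *Every exceptional web arises in this way, from a pair $(X,Z)$ that is unique up to projective equivalence.*

Say that $X$ **carries** an exceptional web if $|E_X|$ has a reduced member. One might expect every exceptional variety to do so. Our main result decides this outside a finite set of pairs $(r,n)$.

**Theorem 1.2.**

1. *If $n=3$, or $r=2$, or $(r,n)=(3,4)$, every exceptional variety in $\mathcal X_{r+1,n}(2n-3)$ carries an exceptional web.*
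2. *For all but finitely many pairs with $r\ge3$ and $n\ge4$, some exceptional variety in $\mathcal X_{r+1,n}(2n-3)$ carries none. This holds if $r\ge27$, if $r\ge11$ and $n$ is odd, and if $n\ge4^{r+2}$.*

In the two infinite ranges of part 1, the webs can be written down.

**Theorem 1.3.** *Let $J$ be a Jordan algebra of rank 3. Put $Q_x=2L_x^2-L_{x^2}$, where $L_x$ is multiplication by $x$. The exceptional webs carried by $X_J$ are given by the nonzero squarefree polynomials $P$ on $J$ such that*
$$P^\vee(x)=N(x)\det(Q_x)\,P(x^{-1})$$
*is also a squarefree polynomial. The hypersurface $Z$ has equations $P=0$ and $P^\vee=0$ in the two charts. Such $P$ exist for every $J$, and the general $Z$ is irreducible.*

By (C), this gives all exceptional webs of type $(r,3)$. It settles the conjecture of [P, §5.3], with a necessary correction explained in §5.2.

For $0\le a\le(n-1)/2$, let $S_a$ be the smooth locus of the surface scroll in $\mathbb P^n$ defined by $\mathcal A_a=\mathcal O(n-1-a)\oplus\mathcal O(a)$. Let $h$ be its hyperplane class and $F$ the class of a fibre. An extension $\mathcal W$ of $\mathcal O(n-1)$ by $\operatorname{Sym}^2\mathcal A_a$ defines an affine line bundle $U(\mathcal A_a,\mathcal W)$ over $S_a$ (see §2.3).

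**Theorem 1.4.** *The exceptional webs of codimension 2 are exactly the webs defined by the reduced members of the following systems $|E_X|$. Each system has reduced members.*

| Threefold | $H$ | $E_X$ | Condition |
|---|---|---|---|
| $\mathbb P^3$ | $3h$ | $7h$ | $n=6$ |
| $\mathbb P^3$ blown up at a point | $3h-2e$ | $7h-4e$ | $n=5$ |
| $S_a\times_{\mathbb P^1}S_{a'}$ | $h+h'-F$ | $3h+3h'-(2n-3)F$ | $(a,a')\ne(0,0)$ |
| $U(\mathcal A_a,\mathcal W)$ | $2h-F$ | $6h-(2n-3)F$ | $\mathcal W$ nonsplit if $a=0$ |

The first two rows are examples from [P]. There $h$ is the class of a plane, $e$ is the exceptional divisor, and the curves are twisted cubics, passing through the blown-up point in the second row. In the last two rows $n\ge3$ is arbitrary, and the curves are the sections over $\mathbb P^1$ that lift smooth hyperplane sections of the scrolls.

Section 2 studies exceptional varieties. Section 3 proves Abel's theorem and its converse for them. Section 4 treats the existence of exceptional webs. Section 5 discusses the questions of [P] and the remaining pairs $(r,n)$.

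## 2. Exceptional varieties

### 2.1. Models

Lemmas 2.1 and 2.2 are forms of results of [PT1] and [PR1, §2]. We include proofs in the form we need. For deformations of rational curves see [K, II.3], and for varieties of minimal degree see [EH].

For $n\ge2$, an **$n$-model** is a smooth irreducible quasi-projective variety $U$ of dimension $r+1$, together with an open subset $\Sigma$ of its Hilbert scheme, such that:

- the members $C$ of $\Sigma$ are smooth complete rational curves with normal bundle $\mathcal N=\mathcal O(n-1)^r$;
- they cover $U$;
- every line bundle $M$ has the same degree $\deg M$ on all of them.

A curve of $\Sigma$ passes through $n$ general points. A general curve avoids a given subset of codimension 2 and is transverse to a given reduced hypersurface. Also $\deg K_U=-r(n-1)-2$.

The curves through any given point fill a dense subset of $U$. Hence *every prime divisor has positive degree*, and so meets every $C\in\Sigma$. An open subset containing a curve of $\Sigma$ therefore has complement of codimension at least 2. We call it **big**. We identify models that agree on big open subsets: they have the same divisors, line bundles, sections and webs.

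Filtering sections by their order of vanishing along any $C\in\Sigma$ gives
$$h^0(U,M)\le\sum_{j\ge0}h^0(C,M\otimes\operatorname{Sym}^j\mathcal N^*)=\sum_{j\ge0}\binom{r-1+j}{j}\max\big(\deg M+1-j(n-1),0\big).\tag{1}$$
The same bound holds on a connected analytic neighbourhood of $C$. If equality holds and $\deg M\ge0$, then $|M|$ cuts the complete system on every $C$, so it has no base points. If moreover $\deg M\ge n-1$, the term $j=1$ shows that $|M|$ defines an unramified morphism.

A **ruling** is a class $F$ with $\deg F=1$ and $h^0(F)=2$. It defines a smooth morphism $\pi:U\to\mathbb P^1$ with irreducible fibres, of which the curves are sections. For $n\ge4$ there is at most one ruling, since two distinct rulings would give $h^0(F+F')\ge4$, contrary to (1).

**Lemma 2.1.** *If $\deg M=n-1$ and $h^0(M)\ge r+n$, then $|M|$ identifies $U$ with a big open subset of the smooth locus of a variety $Y\subset\mathbb P^{r+n-1}$ of minimal degree. The curves become linear sections.*

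*Proof.* Equality holds in (1). So $|M|$ is unramified and embeds each $C$ as a rational normal curve. Let $Y$ be the closure of the image. A general $(n-1)$-plane is spanned by $n$ general points of $Y$, so its preimage contains some $C$. By Bertini's theorem the preimage is an irreducible curve, hence equals $C$. Thus the map is birational and $\deg Y=n-1$. Since $Y$ is normal, Zariski's main theorem concludes the proof. ∎

Call a class $H$ **extremal** if $\deg H=2n-3$ and $V=H^0(U,H)$ has dimension $(r+2)(n-1)$, the maximum allowed by (1). By (A), every $X\in\mathcal X_{r+1,n}(2n-3)$ gives a model with an extremal class.

Let $p=(p_1,\dots,p_k)$, with $k\le n-2$, be distinct points on a curve of $\Sigma$. Blow them up, with exceptional divisors $\Delta_i$. The strict transforms of the curves through $p$ sweep out an $(n-k)$-model $U_p$. Put $H_p=H-2\sum\Delta_i$, and let $V_p\subset V$ be the space of sections singular at all the $p_i$.

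**Lemma 2.2.** *Let $H$ be extremal. Then $H_p$ is extremal and $V_p=H^0(U_p,H_p)$. For $k=n-2$, the space $V_p$ defines an open immersion $\tau_p:U_p\to\mathbb P^{r+1}$ taking the curves to lines. Moreover, $|H|$ identifies $U$ with the model of a variety $X\in\mathcal X_{r+1,n}(2n-3)$.*

*Proof.* We have $\dim V_p\ge(r+2)(n-1-k)$, and (1) on $U_p$ gives equality. Lemma 2.1 for 2-models gives the statement about $\tau_p$. Hence the unramified map defined by $|H|$ is birational, and the closure $X$ of its image lies in the stated class. By (A), a general $C$ maps to an admissible curve. The variety $X$ is smooth along that curve, so the map is an open immersion near $C$. ∎

By Lemma 2.1, $X$ is standard exactly when some class $M$ of degree $n-1$ has $r+n$ sections. This condition does not involve $H$. If $X$ is standard and has a ruling $F$, then
$$K_U=-(r+1)M+(n-3)F.\tag{2}$$
Indeed, for $n=3$ the variety $Y$ is a quadric. For $n\ge4$ it is a scroll with ruling $F$, because the smooth locus of a cone over the Veronese surface has no class of degree 1.

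### 2.2. Tangential projections of exceptional varieties

Let $X$ be exceptional. Since $U$ is rational, $\operatorname{Pic}(U)$ is countable. Fix a countable algebraically closed field $\Bbbk\subset\mathbb C$ over which $X$ and all line bundles on $U$ are defined. Let $p=(p_1,\dots,p_{n-2})$ be generic over $\Bbbk$, and put $p'=(p_1,\dots,p_{n-3})$.

The points $p_i$ impose independent conditions on any complete linear system, until it becomes empty. Every permutation of them is induced by an automorphism of $\mathbb C$ over $\Bbbk$, and such an automorphism fixes $\operatorname{Pic}(U)$. This is what "by symmetry" means below.

A prime divisor $D\subset U$ is **special** if its strict transform misses $U_p$. Equivalently, $\deg D=\sum\operatorname{mult}_{p_i}D$.

**Lemma 2.3.** *The system $V_p$ has no fixed divisor on $U$. The class $H$ is the only extremal class on $U$. The variety defined by $(U_{p'},H_{p'})$ is some $X_J$.*

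*Proof.* Let $\Phi$ be the fixed divisor. Its components are special, because $V_p$ has no base point on $U_p$. By symmetry $\Phi$ has the same multiplicity $\mu\le2$ at each $p_i$, so $\deg\Phi=\mu(n-2)$.

If $\mu=2$, then $\tau_p$ is regular at $p_i$ and contracts $\Delta_i$, contrary to Lemma 2.2. If $\mu=1$, then $M=H-\Phi$ has degree $n-1$ and has $r+2$ independent sections vanishing at the $p_i$. Then $h^0(M)\ge r+n$, and $X$ is standard. So $\mu=0$ and $\Phi=0$.

A second extremal class would give another identification of $U_p$ with a big open subset of $\mathbb P^{r+1}$. The two identifications differ by a projectivity. Neither linear system has a fixed divisor on $U$, so the two classes coincide.

Finally, suppose $(U_{p'},H_{p'})$ defined a scroll. Its linear fibre through $p_{n-2}$ lies in the tangent space at that point, and would be a fixed divisor of $V_p$. The last assertion now follows from (C). ∎

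Using the dense orbit of $X_J$, we place $p_{n-2}$ at $\nu(0)$. Let $N_\alpha$ be the distinct irreducible factors of $N$.

**Lemma 2.4.**

1. *The special divisors generate $\operatorname{Pic}(U)$.*
2. *Those containing $p_{n-2}$ correspond to the divisors $\{N_\alpha=0\}$ of $X_J$. They have multiplicity $\deg N_\alpha$ at that point.*
3. *If $n\ge4$, some special divisor does not contain all the $p_i$.*

*Proof.* The group $\operatorname{Pic}(U_p)=\mathbb Z$ is generated by $\Delta_1$. So $\Delta_1$ and the special divisors generate the Picard group of the blow-up. This gives part 1.

The special divisors through $p_{n-2}$ are the divisors of $X_J$ that are special for the point $\nu(0)$. Tangential projection from this point maps the chart $\hat\nu(J)$ isomorphically onto an affine space. These divisors therefore lie in the complementary hyperplane section $N=0$. That section has degree 3 and multiplicity 3 at $\nu(0)$, so all its components are special. This gives part 2.

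If part 3 failed, $U_{p'}$ would omit no divisor of the blow-up at $p'$, and we would have $h^0(U_{p'},\Delta_1)=1$. But every prime divisor on the dense orbit of $X_J$ moves in its linear system. ∎

### 2.3. Affine bundles over scrolls

Let $k\ge1$, $l\ge0$, $r=k+l+1$ and $0\le a\le(n-1)/2$. On $\mathbb P^1$, consider
$$\mathcal A=\mathcal O(n-1-a)\oplus\mathcal O(a)\oplus\mathcal O^l,\qquad 0\to\operatorname{Sym}^2\mathcal A\to\mathcal W\to\mathcal O(n-1)^k\to0.$$
Let $S$ be the smooth locus of the scroll in $\mathbb P^{n+l}$ defined by $\mathcal A$. Its points are rank one quotients $\xi$ of the fibres of $\mathcal A$, and $K_S=-(l+2)h+(n-3)F$.

Let $U=U(\mathcal A,\mathcal W)\to S$ be the bundle whose fibre at $\xi$ is the set of extensions of $\xi^2$ to $\mathcal W$. It is a torsor under $\mathcal O_S(2h-(n-1)F)^k$, so $\operatorname{Pic}(U)=\operatorname{Pic}(S)$. Over a smooth linear curve section of the scroll contained in $S$, it is a trivial torsor under $\mathcal O(n-1)^k$. The lifts of these curves cover $U$ and make it an $n$-model.

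Let $\mathcal R$ be the graded algebra over $\mathbb P^1$ generated by $\mathcal A$ in weight 1 and $\mathcal W$ in weight 2, with the two copies of $\operatorname{Sym}^2\mathcal A$ identified. Locally it is a polynomial algebra in generators $x,y,\sigma_1,\dots,\sigma_l$ of the summands of $\mathcal A$ and in variables $z_1,\dots,z_k$ of weight 2. We have $\mathcal R_m\subset\pi_*\mathcal O(mh)$. Equality holds if $a\ge1$, because $U$ is then locally the quotient of $\{(x,y)\ne0\}$ by $\mathbb C^*$.

The class $H=2h-F$ is extremal, since
$$h^0(H)\ge\chi(\mathcal W(-1))=\deg\mathcal W=(r+2)(n-1).$$
It defines a variety $X\in\mathcal X_{r+1,n}(2n-3)$. From $K_U=K_S-k(2h-(n-1)F)$ we get
$$E_X=wh-\big((k+1)(n-1)-1\big)F,\qquad w=2k+l+4.\tag{3}$$

**Lemma 2.5.** *If $a\ge1$, then $X$ is exceptional.*

*Proof.* The group $\operatorname{Pic}(U)$ is free on $h$ and $F$. The coefficient of $h$ in $-K_U$ is $2k+l+2$, which is not divisible by $r+1=k+l+2$. So (2) fails. ∎

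### 2.4. Exceptional threefolds

**Proposition 2.6.** *For $r=2$, the exceptional varieties are exactly those defined by the pairs (threefold, $H$) of Theorem 1.4.*

*Proof.* Let $X$ be exceptional. The algebra $J$ of Lemma 2.3 has dimension and rank 3, so it is generated by one element. It is therefore $\mathbb C^3$, $\mathbb C\times\mathbb C[\epsilon]/(\epsilon^2)$ or $\mathbb C[\epsilon]/(\epsilon^3)$. The corresponding models are:

- $(\mathbb P^1)^3$;
- $\mathbb P^1\times T$, where $T$ is the total space of $\mathcal O(2)$;
- the $\mathbb A^2$-bundle $\nu(J)\cup\hat\nu(J)$ over $\mathbb P^1$.

In each case the $N_\alpha$ are linear, and they correspond to the evident projections to $\mathbb P^1$. These are the only rulings, since the member of a ruling through $\nu(0)$ is special.

By Lemma 2.4, each $p_i$ lies on at most three special divisors and is a smooth point of each. So a special divisor $L$ containing exactly $s$ of the points has degree $s\le n-2$. Genericity and (1) give $h^0(L)=s+1$. By symmetry, for each set of $s$ of the points, $|L|$ contains a special divisor through exactly those points.

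*Step 1: $U$ has no ruling.* Then $n\ge4$, and $s=1$ never occurs. Lemma 2.4 provides $L$ with $2\le s\le n-3$. Counting the divisors through one point gives $\binom{n-3}{s-1}\le3$, so $n=5$ or $6$.

Let $n=6$. These members of $|L|$ exhaust the special divisors, so $\operatorname{Pic}(U)=\mathbb ZL$. As $\deg H=9$, we get $s=3$ and $H=3L$. Three special divisors pass through $p_4$, so $X_J=(\mathbb P^1)^3$. Its rulings are the pencils of members of $|L|$ through two of $p_1,p_2,p_3$. Hence $|L|$ maps $U$ birationally to $\mathbb P^3$, and $V$ is the 20-dimensional space of cubics. This is the first row.

Let $n=5$, so $s=2$. As $\deg H=7$ is odd, there is one further special divisor $M$, of degree 3, and $L,M$ generate $\operatorname{Pic}(U)$. Again $X_J=(\mathbb P^1)^3$. On $U_{p'}$ we have $L=\Delta_1+\Delta_2$, and the rulings are $\Delta_1$, $\Delta_2$ and $F_3=M-L$. Thus $H=M+2L$ on $U_{p'}$. Since $L$ and $M$ remain independent there, the same relation holds on $U$.

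The three-dimensional space of sections of $M$ vanishing at $p_1$ consists of sections of $\Delta_2+F_3$. The member of $|L|$ through $p_1,p_3$ is a fibre of the ruling $\Delta_2$, and on it $\Delta_2+F_3$ has only two independent sections. Hence $M-L$ is effective on $U$. So $|M|$ contains all three pencils and maps $U$ birationally to $\mathbb P^3$, with $|L|$ corresponding to the planes through a point. Then $V$ is the 16-dimensional space of cubics singular at that point. This is the second row.

*Step 2: if $F$ is a ruling, its general fibre $G$ is an open subset of a quadric surface.* On $X_J$, we claim that $H^0(H_{p'})$ and $H^0(H_{p'}+F)$ restrict to the same four-dimensional space on $G$, which maps $G$ to a quadric.

This is clear for $(\mathbb P^1)^3$ and for the first projection of $\mathbb P^1\times T$. For the second projection, sections of the pullbacks of $\mathcal O(2)$ and $\mathcal O(3)$ to $T$ have degree at most 1 in the fibre coordinate, which gives the claim.

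In the last case, write an element of $J$ as $t+u\epsilon+v\epsilon^2$, and put $v'=u^2-tv$. Inversion sends $(t,u,v,v')$ to $(1/t,-u/t^2,v'/t^3,v/t^3)$. The monomials $u^\delta v^iv'^j$ with $\delta\le1$ form a basis of $\mathbb C[t,u,v]$ over $\mathbb C[t]$. They split $\pi_*\mathcal O$ into the line bundles $\mathcal O(-2\delta-3i-3j)$. So sections of $3F$ and of $4F$ involve exactly $1,u,v,v'$. This proves the claim.

Now return to $U$. On $U_{p'}$ we have $\Delta_j=F$, because the fibre through $p_j$ is special. Let $V^j\subset V$ consist of the sections vanishing at $p_j$ and singular at the other points of $p'$. They are sections of $H_{p'}+\Delta_j$, so $V^j|_G=V_{p'}|_G$.

By Lemma 2.2, $V$ surjects onto the 1-jets at $p'$. So $\sum V^j$ is the space of all sections vanishing at $p'$. Some nonzero element of $V_{p'}$ vanishes on $G$, so $|H-F|$ has a member through $p'$. The generic points $p'$ therefore impose independent conditions on $|H-F|$. Any element of $V$ can thus be made to vanish at $p'$ by adding a section that vanishes on $G$. Hence $V|_G=V_{p'}|_G$, as required.

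*Step 3: the quadric bundle.* The subsheaf $\mathcal V\subset\pi_*H$ generated by $V$ has rank 4, is globally generated, and has $H^0(\mathcal V)=V$. Its degree is therefore $4(n-2)$. So $\mathcal E=\mathcal V^*(n-2)$ has degree 0.

The variety $U$ is open in a quadric bundle $\mathcal Q$ inside the bundle of lines of $\mathcal E$. The tautological class is $\eta=H-(n-2)F$, of degree $n-1$. If $\mathcal Q\in|2\eta+cF|$, adjunction gives $K_U=-2\eta+(c-2)F$. Since $\deg K_U=-2n$, we have $c=0$. Thus $\mathcal Q$ is defined by an $\mathcal O$-valued quadratic form on $\mathcal E$, and its discriminant is constant.

If the discriminant is nonzero, $\mathcal Q$ is a fibre product of two ruled surfaces. The normal bundle of $C$ is the sum of the normal bundles of its two projections, so each projection has self-intersection $n-1$. Such a section is a hyperplane section of some $S_a$. The degrees on the fibres and on $C$ force $H=h+h'-F$. This is the third row.

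Otherwise the form has generic rank 3. Let $R\subset\mathcal E$ be the line subbundle given by its generic kernel. The discriminant on $\mathcal E/R$ is a nonzero section of $R^2$, so $\deg R\ge0$. Since $\pi$ is smooth on $U$, the curve $C$ avoids the vertices of the fibres. The lines joining $C$ to the vertices give a subbundle $R(n-1)\subset\mathcal N$, so $\deg R\le0$.

Hence $R$ is trivial and the conic bundle in $\mathcal E/R$ is smooth. The projection of $C$ to it has self-intersection $n-1$, so it is the ruled surface defined by some $\mathcal A_a$, and $H=2h-F$. Then $\mathcal W=\mathcal V(1)$ is an extension of $\mathcal O(n-1)$ by $\operatorname{Sym}^2\mathcal A_a$. This is the fourth row.

*Step 4: which of these are exceptional.* The first two rows are exceptional by [P, §2.4]. In the third row $H$ is extremal, since
$$h^0(H)\ge\chi(\mathcal A_a\otimes\mathcal A_{a'}(-1))=4(n-1).$$
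Also $K_U=-2h-2h'+(2n-4)F$, which contradicts (2) unless $a=a'=0$. Lemma 2.5 covers the fourth row for $a\ge1$. In both cases excluded by the table, $U$ is the total space of $\mathcal O(n-1)^2$, which is standard.

In the fourth row, the extension class involves only the summand $\mathcal O(2a)$ spanned by $y^2$. If it is nonzero, then
$$\mathcal W=\mathcal O(2n-2-2a)\oplus\mathcal O(n-1)\oplus\mathcal O(c)\oplus\mathcal O(c'),\qquad c+c'=2a+n-1,\quad c,c'>2a,\tag{4}$$
and both components of $\mathcal O(2a)\to\mathcal O(c)\oplus\mathcal O(c')$ are nonzero.

For $a=0$, it follows that $\mathcal W(-1)$ is globally generated, so $|H|$ maps the fibres to quadric cones. Suppose $X$ were standard. As $\operatorname{Pic}(U)=\mathbb ZF$, we would have $H=M+(n-2)F$ on a scroll. The sections that are linear on its fibres already form a space of dimension $4(n-1)$, so the fibres would map to planes. This is a contradiction. ∎

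## 3. An Abel addition theorem and its converse for the incidence pairs $(X,\Sigma)$

For linear sections, the next statement is Abel's theorem together with its converse, due to Darboux and Griffiths [G]. A toric converse is given in [W]. In our setting, [P, §3] proves that finite forms give abelian relations, and [PT2, Théorème 4.6] proves that the abelian relations of a web of maximal rank come from rational forms.

Let $U$ be a model with an extremal class and $Z\subset U$ a reduced hypersurface of degree $d$. Let $C_0\in\Sigma$ be transverse to $Z$. The intersection points define submersions $\kappa_j:(\Sigma,C_0)\to Z$ for $j=1,\dots,d$. They form a web, because $T_C\Sigma=H^0(C,\mathcal N)$ and evaluation of this space at $n$ distinct points is bijective.

**Proposition 3.1.** *The map $\psi\mapsto(\kappa_j^*\operatorname{Res}\psi)_j$ is an isomorphism from $H^0(U,K_U+Z)$ onto the space of abelian relations of $\mathcal T_Z$ at $C_0$.*

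*Proof.* Let $\omega_j$ be germs of holomorphic $r$-forms on $Z$ at the points $\kappa_j(C_0)$. By adjunction, for $C$ near $C_0$ they give a section of the last term of
$$0\to K_U|_C\to(K_U+Z)|_C\to(K_U+Z)|_{C\cap Z}\to0.$$
The obstruction to lifting this section lies in $H^1(C,K_U)=H^0(C,\det\mathcal N)^*$. On $v_1\wedge\dots\wedge v_r$, with $v_i\in H^0(C,\mathcal N)$, its value is the sum of residues
$$\sum_j(\kappa_j^*\omega_j)(v_1,\dots,v_r).$$
Indeed, $d\kappa_j(v_i)$ is the tangent vector to $Z$ that represents $v_i$ at $\kappa_j(C)$. These wedge products span $H^0(C,\det\mathcal N)$. So $(\omega_j)$ is an abelian relation if and only if a lift exists on every nearby $C$.

It follows that our map takes values in the abelian relations. It is injective because $H^0(C,K_U)=0$.

Conversely, take an abelian relation. Let $\mathrm{ev}:\mathcal C\to U$ be the evaluation map of the family of curves near $C_0$. It is a submersion. The lifts are unique, so they form a holomorphic section $\Psi$ of $\mathrm{ev}^*(K_U+Z)$.

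Differentiate $\Psi$ along the fibres of $\mathrm{ev}$. The derivative vanishes over $Z$, where $\Psi$ is pulled back from $Z$. It is therefore a holomorphic section of $\Omega_{\mathcal C/U}\otimes\mathrm{ev}^*K_U$. Now
$$T_{\mathcal C/U}|_C=\ker\big(H^0(C,\mathcal N)\otimes\mathcal O_C\to\mathcal N\big)=\mathcal O(-1)^{r(n-1)}.$$
So $\Omega_{\mathcal C/U}\otimes\mathrm{ev}^*K_U$ restricts to each $C$ as a sum of line bundles of degree $-r(n-1)-1$. The derivative is thus zero, and $\Psi$ descends to a holomorphic section $\psi$ of $K_U+Z$ near $C_0$.

Choose $n-2$ points $p$ on $C_0$. By Lemma 2.2, $\psi$ pulls back to a section of some $\mathcal O(\delta)$ near a line of $\mathbb P^{r+1}$. The forms of degree $\delta$ already attain the bound (1) for this neighbourhood, so the section is one of them. Thus $\psi$ is rational. As a section of $K_U+Z$, it has a polar divisor disjoint from $C_0$, and that divisor is therefore empty. ∎

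## 4. Exceptional algebraic webs

### 4.1. The exceptional webs on a given variety

*Proof of Theorem 1.1.* Part 1 is Proposition 3.1.

Let $Z\in|E_X|$ be reduced. Then $\deg Z=d_{exc}$, and the rank of $\mathcal T_Z$ is $h^0(H)=\rho_{r,n}(d_{exc})$. The maps of (B) are the $\kappa_j$ followed by the embedding given by $|H|$. So the Blaschke variety is $X$, and $\mathcal T_Z$ is exceptional. The images of these maps meet every component of $Z$ in an open set, so the web also determines $Z$.

Conversely, suppose $\mathcal T_Z$ is exceptional. Then $\deg Z=d_{exc}$, and $K_U+Z$ is extremal by Proposition 3.1. Lemma 2.3 gives $K_U+Z=H$. This proves part 2, and part 3 follows from (B). ∎

### 4.2. Exceptional webs of type $(r,3)$

*Proof of Theorem 1.3.* The differential of inversion at $x$ is $-Q_x^{-1}$. Along the line spanned by the unit it is multiplication by $-t^{-2}$. The closure of this line is therefore a twisted cubic with normal bundle $\mathcal O(2)^r$. So $\nu(J)\cup\hat\nu(J)$ is big.

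In the first chart, a section of $H-K_U$ is a polynomial $P(x)$ times the first homogeneous coordinate times $\partial_1\wedge\dots\wedge\partial_{r+1}$. Under $y=x^{-1}$, the last two factors contribute $N(y)$ and $\pm\det Q_y$. Thus $H^0(U,E_X)$ is the space of those $P$ for which $P^\vee$ is a polynomial. The divisor is reduced exactly when $P$ and $P^\vee$ are squarefree.

On the dense orbit of $X_J$, the tangent bundle is globally generated, and hence so is $-K_U$. Thus $E_X$ is very ample there. By Bertini's theorem, its general member is smooth and irreducible on this big open set. Theorem 1.1 concludes the proof. ∎

### 4.3. Exceptional webs of type $(2,n)$

*Proof of Theorem 1.4.* By Theorem 1.1 and Proposition 2.6, it remains only to find reduced members.

If $U$ is toric, take the toric boundary, which is reduced and anticanonical, plus a general member of $|H|$. This covers the first three rows, and the fourth when $\mathcal W$ splits.

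In the nonsplit case, let $\zeta,\zeta'$ be the coordinates of the last two summands in (4). On the generic fibre they are independent linear combinations of $y^2$ and $z$, and neither is proportional to $y^2$. So $xy\zeta\zeta'$ has a reduced divisor that contains no fibre. Its class is $6h-(2n-2+2a)F$. Adding $2a+1$ distinct fibres gives a reduced member of $|E_X|$. ∎

This also proves Theorem 1.2(1) for $n=3$ and for $r=2$. The pair $(3,4)$ is treated in §5.3.

### 4.4. Exceptional varieties that carry no exceptional web

We prove Theorem 1.2(2) using §2.3 with $a=1$. The resulting varieties are exceptional by Lemma 2.5.

Write $\mathcal A=\mathcal O(n-2)\oplus\mathcal A'$, where $\mathcal A'=\mathcal O(1)\oplus\mathcal O^l$. Choose the extension class in $H^1(\mathbb P^1,\mathfrak n)$, where
$$\mathfrak n=\mathcal Hom\big(\mathcal O(n-1)^k,\operatorname{Sym}^2\mathcal A'\big).$$
Then $\mathcal R=\mathcal R'[x]$, where $\mathcal R'$ is locally the polynomial algebra in $y$, the $\sigma_j$ and the $z_i$. By (3),
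$$H^0(U,E_X)=\bigoplus_{i\ge0}x^i\,H^0\Big(\mathcal R'_{w-i}\big(i(n-2)+1-(k+1)(n-1)\big)\Big).$$
Write $\operatorname{top}(\mathcal G)$ for the largest degree of a summand of a vector bundle $\mathcal G$ on $\mathbb P^1$. The terms $i=0$ and $i=1$ vanish if
$$\operatorname{top}(\mathcal R'_w)<(k+1)(n-1)-1\qquad\text{and}\qquad\operatorname{top}(\mathcal R'_{w-1})<k(n-1).\tag{5}$$
In that case every member of $|E_X|$ contains the divisor $\{x=0\}$ twice. So it suffices to arrange (5).

#### 4.4.1. Large $r$

Extend each summand $\mathcal O\sigma_j^2$ separately, using one of
$$0\to\mathcal O\to\mathcal O(b)\oplus\mathcal O(n-1-b)\to\mathcal O(n-1)\to0,\qquad b=\lceil(n-1)/2\rceil,$$
$$0\to\mathcal O\to\mathcal O(2)^3\to\mathcal O(3)^2\to0\qquad(\text{only if }n=4,\text{ where }b=2),$$
or leave it unchanged. Call the result $\mathcal W_j$. This realizes every $k\le l$, and every $k\le2l$ if $n=4$. As a graded vector bundle,
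$$\mathcal R'=\operatorname{Sym}\mathcal O(1)\otimes\bigotimes_j\big(\operatorname{Sym}\mathcal W_j\oplus\sigma_j\operatorname{Sym}\mathcal W_j\big).$$
Since $b\ge2$, we get $\operatorname{top}(\mathcal R'_m)\le mb/2$. Since also $b/2\le n-2$, both inequalities in (5) follow from
$$(2k+l+3)\,b<2k(n-1).\tag{6}$$

For $n\ge5$, take $k=\lfloor(r-1)/2\rfloor$, so that $k\le l\le k+1$. We have $b\le3(n-1)/5$, so (6) holds when $4k>3l+9$. This is true for $r\ge27$. If $n$ is odd, (6) reads $2k>l+3$, which is true for $r\ge11$.

For $n=4$, take $l=\lceil(r-1)/3\rceil$, so that $k\le 2l$. Then (6) reads $k>l+3$, which is true for $r\ge15$.

#### 4.4.2. Large $n$

Now take $l=1$ and $k=r-2$, so that $w=2k+5$. Let $m\in\{w-1,w\}$, and let $\mathcal G=\mathcal R'_m$ have rank $\rho$. The filtration of $\mathcal G$ by degree in $z$ has quotients
$$\mathcal G_\gamma=\operatorname{Sym}^{m-2\gamma}\mathcal A'\otimes\operatorname{Sym}^\gamma\big(\mathcal O(n-1)^k\big),\qquad 0\le\gamma\le k+2,$$
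and $\operatorname{top}(\mathcal G_\gamma)=m+\gamma(n-3)$. Let $\bar\gamma$ be the mean of $\gamma$, weighted by the ranks of the $\mathcal G_\gamma$. The next lemma adapts the method of Grauert and Mülich [GM].

**Lemma 4.1.** *For a general extension class, $\operatorname{top}(\mathcal G)<m+\bar\gamma(n-3)+\rho$.*

*Proof.* The bundle $\mathfrak n$ acts on $\mathcal R'$ by commuting derivations, which kill $\mathcal A'$ and send the $z_i$ to quadratic forms. The algebra $\mathcal R'$ is obtained from the split algebra by gluing with the exponential of a cocycle of $\mathfrak n$. The Kodaira–Spencer map $H^1(\mathfrak n)\to H^1(\mathcal End\,\mathcal G)$ is therefore induced by this action.

Let $j\le\operatorname{top}(\mathcal G)$ be the largest integer such that $\mathcal G$ has no summand of degree $j-1$. Then $j>\operatorname{top}(\mathcal G)-\rho$. Let $\mathcal S$ be the sum of the summands of degree at least $j$.

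Near a general extension class the splitting type is constant, so $\mathcal S$ deforms with $\mathcal G$. Hence the map
$$\mathfrak n\to\mathcal Hom(\mathcal S,\mathcal G/\mathcal S)$$
is zero on $H^1$. Its target is a sum of line bundles of degree at most $-2$. A nonzero map to such a line bundle has torsion cokernel, so it is surjective and nonzero on $H^1$. Thus the map itself is zero, and $\mathcal S$ is stable under $\mathfrak n$.

Let $\mathcal S_\gamma\subset\mathcal G_\gamma$ be the graded pieces of $\mathcal S$. We claim that $\operatorname{rk}\mathcal S_\gamma/\operatorname{rk}\mathcal G_\gamma$ is nonincreasing in $\gamma$. For subspaces $B$ of a fibre of $\mathcal G_\gamma$, with $\gamma\ge1$, put
$$\theta(B)=\frac{\dim B}{\operatorname{rk}\mathcal G_\gamma}-\frac{\dim\mathfrak nB}{\operatorname{rk}\mathcal G_{\gamma-1}}.$$
We have $\theta(B+B')+\theta(B\cap B')\ge\theta(B)+\theta(B')$, so there is a largest subspace maximizing $\theta$. It is invariant under $GL_2\times GL_k$, which acts irreducibly. It is therefore zero or the whole fibre, and in both cases $\theta=0$. So $\theta\le0$, which proves the claim.

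It follows that the mean of $\gamma$ weighted by the ranks of the $\mathcal S_\gamma$ is at most $\bar\gamma$. Therefore
$$j\le\frac{\deg\mathcal S}{\operatorname{rk}\mathcal S}\le m+\bar\gamma(n-3).\qquad∎$$

It remains to compute $\bar\gamma$. We have $\operatorname{rk}\mathcal G_\gamma=(m-2\gamma+1)\binom{\gamma+k-1}{k-1}$. The number $(g-\gamma+1)\binom{\gamma+k-1}{k-1}$ counts the monomials of degree $g$ in $k+2$ variables that have degree $\gamma$ in the first $k$. With these weights, the mean of $\gamma$ is $gk/(k+2)$.

For $m=2k+5$, our weights are twice those for $g=k+2$. So $\bar\gamma=k$.

For $m=2k+4$, they are the sum of those for $g=k+2$ and $g=k+1$, whose totals are in the ratio $(2k+3):(k+2)$. So
$$\bar\gamma=k-\frac{k}{3k+5}\le k-\frac18.$$

In both cases $\rho\le2\binom{2k+3}{k+1}\le2^{2r-1}$. Lemma 4.1 gives
$$\operatorname{top}(\mathcal R'_w)<k(n-1)+5+2^{2r-1},\qquad \operatorname{top}(\mathcal R'_{w-1})<k(n-1)+4+2^{2r-1}-\frac{n-3}{8}.$$
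So (5) holds for $n\ge4^{r+2}$. This completes the proof of Theorem 1.2(2). ∎

If $\mathcal W$ is replaced by the split extension, $U$ becomes toric and carries exceptional webs, as in §4.3. Carrying an exceptional web is therefore not invariant under deformation of the model.

## 5. Remarks and comments

### 5.1. Abelian forms on singular hypersurfaces

Suppose $X$ is smooth and $X\setminus U$ has codimension at least 2, as for the varieties used in [P]. Since $X$ is rational, $H^0(K_X)=H^1(K_X)=0$. For any reduced hypersurface $Z\subset X$, adjunction and Proposition 3.1 then identify the abelian relations of $\mathcal T_Z$ with the space $H^0(Z,\omega_Z)$ of abelian forms. For these varieties, this answers affirmatively the questions of [P, §3.2 and §5.1].

### 5.2. On Pirio's conjecture

The conjecture of [P, §5.3] asks for a unique explicit class on a resolution of $X_J$ such that $\mathcal T_Z$ is exceptional exactly when the strict transform of $Z$ is a reduced member of that class. Theorems 1.1 and 1.3 prove this *modulo the divisors that lie outside $U$*. The class is that of the polynomial $N(x)\det Q_x$.

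This qualification is necessary. Take $X_J=\mathbb P^1\times Q$, where $Q\subset\mathbb P^3$ is a quadric cone, so that $E_X=\mathcal O(3,3)$. Some reduced members contain the singular line, while the general member does not. All of them define exceptional webs, but their strict transforms lie in different classes on any resolution.

### 5.3. The remaining pairs $(r,n)$

The finite set of exceptions in Theorem 1.2(2) is not empty.

**Proposition 5.1.** *For $(r,n)=(3,4)$, every exceptional variety carries an exceptional web.*

*Proof.* We use the notation of §2.2. The components of $\{N=0\}$ generate the Picard group of the model of $X_J$, and $\Delta_1$ has degree 1 there. So $N$ is reducible. By Lemma 2.4 and symmetry, some special divisor $F$ contains $p_2$ but not $p_1$. Any such divisor satisfies $\deg F=\operatorname{mult}_{p_2}F\le2$.

Suppose $\deg F=2$. Then $h^0(F)\le3$, and $|F|$ has a member singular at a generic point. This forces $h^0(F)=3$, with $|F|$ mapping $U$ onto a conic. But then $|F|$ has no prime member. So $\deg F=1$, and $F$ is the unique ruling.

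The other special divisors $G_\alpha$ through $p_2$ contain $p_1$. Their multiplicities at $p_2$ add up to at most 2. By symmetry each has the same multiplicity at both points, so $\deg G_\alpha=2\deg N_\alpha$.

Let $e_\alpha$ and $e_F$ be the corresponding orders of vanishing of $N(x)\det Q_x$, a polynomial of degree 11. On $U_{p'}$ we have $\Delta_1=F$ and $E_X=E_{X_J}+5F$. The only divisor of $U$ omitted by $U_{p'}$ is a fibre. Hence $E_X=\sum e_\alpha G_\alpha+cF$, and comparing degrees gives
$$c=16-2(11-e_F)=2e_F-6.$$

For general $x$, the operator $Q_x$ acts on the subalgebra $\mathbb C[x]$ with determinant $N(x)^2$. The rational function $\det Q_x/N(x)^2$ is then a product of eigenvalues of $Q_x$. It is locally bounded, hence a polynomial. Thus $e_F\ge3$ and $c\ge0$.

The prime divisors $F$ and $G_\alpha$ contain a generic point, so they move. A sum of distinct general members of their systems gives a reduced member of $|E_X|$. ∎

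This completes the proof of Theorem 1.2. We do not decide the other pairs left out by that theorem. They all satisfy $3\le r\le26$ and $4\le n<4^{r+2}$, and these bounds have not been optimized.
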